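# Homogenization of locally stationary degenerate diffusions from two energy estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Rhodes's homogenization theorem for non-symmetric diffusions with locally stationary and possibly degenerate coefficients. One parabolic energy estimate gives stationarity and tightness in every environment. A second one, applied to a smooth perturbed test function, identifies the limit. The proof uses no time reversal, no ergodic theorem along trajectories, and no Itô formula for non-smooth correctors. It also gives convergence in almost every environment, whereas the original theorem averages over the environment.

## 1. Introduction

### 1.1 Setting

Let $(\tau_x)_{x\in\mathbb R^d}$ be a jointly measurable ergodic group of measure-preserving transformations of a probability space $(\Omega,\mathcal G,\mu)$, with expectation $\mathbb M$. Let $\mathcal C$ be the span of the functions $\omega\mapsto\int h(\tau_x\omega)\varphi(x)\,dx$, with $h$ bounded and measurable and $\varphi\in C_c^\infty(\mathbb R^d)$. This space is dense in $L^2(\mu)$. Each $\chi\in\mathcal C$ is bounded and smooth along orbits, and we put $D\chi(\omega)=\nabla_x\chi(\tau_x\omega)|_{x=0}$.

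The data are a function $V$ on $\mathbb R^d$ and measurable $d\times d$ matrix fields $\sigma(\omega,y)$, $H(\omega,y)$, $\tilde\sigma(\omega)$, with $H$ antisymmetric. Set
$$a=\sigma\sigma^*,\qquad A=a+H,\qquad \tilde a=\tilde\sigma\tilde\sigma^*.$$
For a matrix $N$, write $|N|=(NN^*)^{1/2}$. We say that a map is $C_b^{2,1}$ if it and its derivatives up to order two are bounded and Lipschitz. The hypotheses are those of Rhodes [R].

**(H1) Regularity.** The maps $(x,y)\mapsto\sigma(\tau_x\omega,y)$, $H(\tau_x\omega,y)$, $\tilde\sigma(\tau_x\omega)$ are $C_b^{2,1}$, uniformly in $\omega$. The function $V$ is $C^3$, $\nabla V$ has at most linear growth, and $m(dx)=e^{-2V(x)}dx$ is a probability measure.

**(H2) Control.** For some $M\ge1$ we have $M^{-1}\tilde a\le a\le M\tilde a$. If $N$ is $H$, or a $y$-derivative of order one or two of $a$ or $H$, then
$$|N(\omega,y)|\le M\tilde a(\omega),\qquad |N(\omega,y)-N(\omega,y')|\le M|y-y'|\,\tilde a(\omega).$$

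**(H3) Ergodicity.** The semigroup generated by the Friedrichs extension of $\frac12D\cdot(\tilde aD)$, defined on $\mathcal C$, has only constant invariant functions.

For a function $h$ on $\Omega\times\mathbb R^d$ (or on $\Omega$) and a vector field $v$ on $\mathbb R^d$, write
$$h^\varepsilon(x)=h(\tau_{x/\varepsilon}\omega,x),\qquad \operatorname{div}_m v=e^{2V}\operatorname{div}(e^{-2V}v).$$
We study the diffusion with generator $L^\varepsilon=\frac12\operatorname{div}_m(A^\varepsilon\nabla\,\cdot\,)$, that is,
$$dX_t=\beta_\varepsilon(X_t)\,dt+\sigma^\varepsilon(X_t)\,dB_t,\qquad (\beta_\varepsilon)_k=\tfrac12\operatorname{div}_m(A^\varepsilon e_k).\tag{1}$$
The drift $\beta_\varepsilon$ is written $\varepsilon^{-1}b+c$ in [R]. Fix $T>0$. Let $\mathbb P^\varepsilon_\omega$ be the law of $X$ on $C([0,T];\mathbb R^d)$ when $X_0$ has law $m$, and let $\bar{\mathbb P}^\varepsilon=\int\mathbb P^\varepsilon_\omega\,\mu(d\omega)$.

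For $\lambda>0$ and $y\in\mathbb R^d$, let $u^k_\lambda(\cdot,y)$ be the weak solution on $\Omega$ of
$$\lambda u^k_\lambda-\tfrac12D\cdot\big(A(\cdot,y)(e_k+Du^k_\lambda)\big)=0.$$
With $Du_\lambda$ the matrix whose columns are the $Du_\lambda^k$, define
$$\bar A=\lim_{\lambda\to0}\mathbb M[(I+Du_\lambda)^*a(I+Du_\lambda)],\qquad \bar H=\lim_{\lambda\to0}\mathbb M[(I+Du_\lambda)^*H(I+Du_\lambda)],\tag{2}$$
$$\bar B_k=\tfrac12\operatorname{div}_m\big((\bar A+\bar H)e_k\big).$$
As in [R], these expressions involve only $\tilde a^{1/2}Du_\lambda$. Their precise meaning is recalled in Section 2.

### 1.2 The theorem

**Theorem 1.** *Assume (H1)–(H3).*

1. *The limits (2) exist and are $C_b^{2,1}$ functions of $y$. The drift $\bar B$ is $C^1$ with locally Lipschitz derivative. It is $C^2$ if (H2) also holds for third derivatives. The kernel $\mathcal N$ of $\bar A(y)$ does not depend on $y$, $\bar A$ is uniformly elliptic on $\mathcal N^\perp$, and $\bar B$ takes values in $\mathcal N^\perp$.*

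2. *As $\varepsilon\to0$, $\bar{\mathbb P}^\varepsilon$ converges weakly on $C([0,T];\mathbb R^d)$ to the law $\mathbb P$ of the unique solution of*
$$dX_t=\bar B(X_t)\,dt+\bar A^{1/2}(X_t)\,dB_t,\qquad X_0\sim m.\tag{3}$$

3. *For $\mu$-almost every $\omega$, $\mathbb P^\varepsilon_\omega$ converges weakly to $\mathbb P$.*

Parts 1 and 2 are the main theorem of [R] (Theorem 3.1), together with its Proposition 3.2. Two slips in the printed statement have to be corrected.

* [R] asks that $V$ itself be bounded, which contradicts $\int e^{-2V}dx=1$. We drop this condition. The remaining assumptions of [R] imply (H1).
* [R] asserts that $\bar B$ is $C^2$ with no assumption on third derivatives. This fails even without randomness. Take $d=1$, $\Omega$ a point, $\tilde\sigma=1$, $H=0$, $V(y)=\sqrt{1+y^2}+\text{const}$ and $\sigma(y)=(1+|y|^3e^{-y^2})^{1/2}$. Then $\bar B=a'/2-aV'$ is not twice differentiable at $0$.

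### 1.3 Previous work and what is new

The locally periodic case is treated in [BLP, BP]. Olla and Siri [OS] studied a one-dimensional walk in a locally ergodic environment. Rhodes proved the theorem in every dimension, first under uniform ellipticity [R0] and then in the degenerate setting above [R]. Related degenerate problems are the quasilinear equations of Delarue and Rhodes [DR] and the periodic diffusions of Hairer and Pardoux [HP].

To my knowledge, [R] contains the only previous proof of part 2. The table compares it with the proof given here.

| Step | Proof in [R] | Proof here |
|---|---|---|
| Correctors | Resolvent correctors at $\lambda=\varepsilon^2$, with convergence of two $y$-derivatives (§6) | One coercive equation, then approximations independent of $\varepsilon$ |
| Itô's formula | Extended to non-smooth correctors by approximating both process and correctors (§7) | The classical formula only |
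| Identifying the limit | Two ergodic theorems along trajectories, one by time reversal, and a decomposition of a divergent drift term (§§8–9) | One identity (Proposition 6) and one energy estimate |
| Tightness | A second family of correctors, time reversal, and both ergodic theorems (§10) | One energy estimate, with no homogenization |

There are also general methods. Stochastic two-scale convergence [BMW, ZP, NVW] gives convergence of solutions of partial differential equations. Convergence of non-symmetric forms [BR, T] gives convergence of semigroups, with tightness as a separate input. We need neither a two-scale compactness theorem nor a description of the domain of the limiting form.

What is new is the proof, together with part 3, which is not in [R]. The proof rests on two observations. First, tightness is a deterministic fact that requires no ellipticity. Second, if the generator is kept in divergence form, the corrector and its flux can be approximated *independently*: the corrector by smooth functions, and the flux by fields that are exactly divergence-free in the fast variable. The mismatch is the divergence of a small field, and the energy estimate controls it.

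The ingredients are classical. Exponentially weighted energy estimates are due to Gaffney [G] and Davies [D]. Perturbed test functions for martingale problems come from [PSV], and measuring errors in a dual energy norm comes from [KV]. The use of potential and solenoidal fields on $\Omega$ follows [PV, JKO].

### 1.4 Standard facts used

Besides elementary Hilbert space theory and Kolmogorov's tightness criterion, we use three textbook results. No result of [R] or [R0] is used.

**(F1)** An SDE with locally Lipschitz coefficients of linear growth has a unique global strong solution, which is Markov. Its law is the only solution of the associated martingale problem on $C_c^\infty$ with the given initial law [KS, Chapter 5].

**(F2)** Let $U$ be a ball and $\mathcal L$ a uniformly elliptic second-order operator with Lipschitz coefficients on $\bar U$. Let $\varphi\in C_c^\infty(U)$, and let $W$ be Lipschitz with compact support in $U$. Then
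$$\partial_tu=\mathcal Lu+W,\qquad u|_{t=0}=\varphi,\qquad u|_{\partial U}=0$$
has a solution in $C^{1,2}([0,T]\times\bar U)$ [LSU, Theorem IV.5.2].

**(F3)** If $h\in L^1(\mu)$ and $C$ is a cube, then $\int_Ch(\tau_{x/\varepsilon}\omega)\,dx\to|C|\,\mathbb Mh$ almost surely [JKO, §7.1]. This is needed only for part 3.

We write $\|\cdot\|_\mu$, $\|\cdot\|_m$, $\|\cdot\|_{\mu\otimes m}$ for $L^2$ norms, and $\langle\cdot,\cdot\rangle$ for the inner product of $\mathcal H=L^2(\mu;\mathbb R^d)$.

## 2. The effective coefficients

**Factoring out the degeneracy.** Put $S=\tilde a^{1/2}$, and let $S^+$ be its pseudo-inverse. Suppose that $N$ is symmetric or antisymmetric and $|N|\le c\,\tilde a$. Diagonalizing $N$ over $\mathbb C$ and using the Cauchy–Schwarz inequality gives
$$|Np\cdot q|\le(|N|p\cdot p)^{1/2}(|N|q\cdot q)^{1/2}\le c\,|Sp|\,|Sq|.$$
Hence $N=S(S^+NS^+)S$ and $\|S^+NS^+\|\le c$. By (H2), the matrix $K=S^+AS^++(I-SS^+)$ therefore satisfies
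$$A=SKS,\qquad Kp\cdot p\ge M^{-1}|p|^2,\qquad \|K\|\le2M,\tag{4}$$
and $K(\omega,\cdot)$ is $C_b^{2,1}$ uniformly in $\omega$. By Taylor's formula, $y\mapsto K(y)$ is then $C_b^{2,1}$ as a map into the bounded operators on $\mathcal H$.

**The gradient on $\Omega$.** Let $G$ be the closure of the operator $\mathcal C\ni\chi\mapsto SD\chi\in\mathcal H$. It exists because $\frac12\|SD\chi\|_\mu^2$ is the form of the nonnegative symmetric operator $-\frac12D\cdot(\tilde aD)$. The Friedrichs extension in (H3) is $-\frac12G^*G$, so (H3) says that $\ker G$ consists of the constants. With $\mathbb D=\overline{G\mathcal C}$, we obtain
$$\mathbb D^\perp=\ker G^*,\qquad \overline{\operatorname{Ran}G^*}=\{h\in L^2(\mu):\mathbb Mh=0\}.\tag{5}$$

In this notation, $u_\lambda^k\in\operatorname{Dom}G$ is the Lax–Milgram solution of
$$2\lambda\,\mathbb M[u_\lambda^kw]+\langle K(y)(Se_k+Gu_\lambda^k),Gw\rangle=0\qquad\text{for all }w\in\operatorname{Dom}G.\tag{6}$$
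The two expectations in (2) are the symmetric and antisymmetric parts of the matrix
$$Q^\lambda_{ik}(y)=\langle Se_i+Gu^i_\lambda,\;K(y)(Se_k+Gu^k_\lambda)\rangle.$$

**The cell problem.** Let $\Pi$ be the orthogonal projection onto $\mathbb D$. By (4), the operator $R(y)=\Pi K(y)|_{\mathbb D}$ is coercive, and $\|R(y)^{-1}\|\le M$. For $p\in\mathbb R^d$ set
$$\xi_p(y)=-R(y)^{-1}\Pi K(y)Sp,\qquad j_p(y)=K(y)(Sp+\xi_p(y)),\qquad Q(y)p=\mathbb M[Sj_p(y)].\tag{7}$$
Thus $\xi_p$ is the unique element of $\mathbb D$ for which the flux $j_p$ lies in $\mathbb D^\perp$. In particular,
$$q\cdot Qp=\langle Sq+\xi_q,\;K(Sp+\xi_p)\rangle.\tag{8}$$
Since $\partial(R^{-1})=-R^{-1}(\partial R)R^{-1}$, the maps $\xi_p$, $j_p$ and $Q$ are $C_b^{2,1}$ in $y$. They are $C^3$ if (H2) also holds for third derivatives.

The next lemma serves only to match (7) with Rhodes's formula (2).

**Lemma 2.** *For every $y$, $Gu^k_\lambda\to\xi_{e_k}$ in $\mathcal H$ as $\lambda\to0$.*

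*Proof.* Write $u=u_\lambda^k$, $\xi=\xi_{e_k}$ and $\zeta_\lambda=Gu-\xi$. Since $j_{e_k}\perp\mathbb D$, equation (6) reads $2\lambda\mathbb M[uw]+\langle K\zeta_\lambda,Gw\rangle=0$. Take $w=u-\chi$ with $\chi\in\mathcal C$, and use $u(u-\chi)\ge-\chi^2/4$. This gives
$$M^{-1}\|\zeta_\lambda\|_\mu^2\le\tfrac\lambda2\|\chi\|_\mu^2+2M\|\zeta_\lambda\|_\mu\|\xi-G\chi\|_\mu .$$
Hence $\limsup_{\lambda\to0}\|\zeta_\lambda\|_\mu\le2M^2\|\xi-G\chi\|_\mu$, which can be made arbitrarily small. ∎

**Proof of Theorem 1, part 1.** Lemma 2 and (8) give $Q^\lambda\to Q$. So the limits (2) exist and $\bar A+\bar H=Q$. The regularity claims follow, since $\bar B_k=\sum_i(\frac12\partial_iQ_{ik}-Q_{ik}\partial_iV)$.

Let $\mathcal N=\{p:Sp\in\mathbb D\}$. For $p\in\mathcal N$, uniqueness gives $\xi_p=-Sp$. Then $Qp=Q^*p=0$ by (8), so $\bar Ap=0$ and $\bar B\cdot p=0$. For every $p$, (4) and (8) give
$$\bar A(y)p\cdot p\ge M^{-1}\operatorname{dist}(Sp,\mathbb D)^2 .$$
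The right side is independent of $y$ and is positive definite on $\mathcal N^\perp$. ∎

The matrix square root is Lipschitz on uniformly positive matrices, so $\bar A^{1/2}$ is Lipschitz. Hence (F1) applies to (3), whose generator is
$$\bar L=\tfrac12\operatorname{div}_m(Q\nabla\,\cdot\,).$$

## 3. Two energy estimates

In this section $\omega$ and $\varepsilon$ are fixed, and $P_t\varphi(x)=\mathbb E_x\varphi(X_t)$ is the semigroup of (1). For locally square integrable $v$ and $w$, the identity $\operatorname{div}_mv=w$ means that $\int wu\,dm=-\int v\cdot\nabla u\,dm$ for all $u\in C_c^1$. Put $\kappa=1+4M^3\|S\|_\infty^2$.

**Lemma 3.** *Let $t\in[0,T]$.*

*(a) For $\varphi\in C_c^\infty(\mathbb R^d)$ and $\theta\in\mathbb R^d$,*
$$\|e^{\theta\cdot x}P_t\varphi\|_m\le e^{\kappa|\theta|^2t/2}\,\|e^{\theta\cdot x}\varphi\|_m .$$

*(b) Let $W$ be Lipschitz with compact support. If $2W=\operatorname{div}_m(S^\varepsilon g)+r$ with $g\in L^2(m;\mathbb R^d)$ and $r\in L^2(m)$, then*
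$$\Big\|\int_0^tP_sW\,ds\Big\|_m^2\le Me^t\big(\|g\|_m^2+\|r\|_m^2\big).$$

*Proof.* For $0<\nu\le1$ put $A_\nu=A^\varepsilon+\nu I$. By (4), $|S^\varepsilon p|^2\le M\,A^\varepsilon p\cdot p$ and $|A^\varepsilon p|\le2M\|S\|_\infty|S^\varepsilon p|$. Therefore
$$|S^\varepsilon p|^2\le M\,A_\nu p\cdot p,\qquad |A_\nu p|^2\le\kappa\,A_\nu p\cdot p.\tag{9}$$

Let $X^\nu$ solve (1) with the extra terms $-\nu\nabla V(X^\nu_t)\,dt+\sqrt\nu\,dB'_t$, where $B'$ is an independent Brownian motion. Its generator is $\mathcal L=\frac12\operatorname{div}_m(A_\nu\nabla\,\cdot\,)$. Let $U$ be a large ball and let $u$ be given by (F2). If $T_U$ is the exit time of $X^\nu$ from $U$, Itô's formula gives
$$u(t,x)=\mathbb E_x\Big[\varphi(X^\nu_{t\wedge T_U})+\int_0^{t\wedge T_U}W(X^\nu_s)\,ds\Big].$$
By localization and Gronwall's lemma, $X^\nu\to X$ in probability as $\nu\to0$, uniformly on $[0,T]$. So if we let $U\uparrow\mathbb R^d$ and then $\nu\to0$, the function $u(t,\cdot)$ converges pointwise to $P_t\varphi+\int_0^tP_sW\,ds$. By Fatou's lemma, it suffices to prove the two bounds for $u$, with integrals over $U$.

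(a) Take $W=0$. Integration by parts and the second inequality in (9) give
$$\frac d{dt}\int_Uu^2e^{2\theta\cdot x}dm=-\int_UA_\nu\nabla u\cdot(\nabla u+2u\theta)\,e^{2\theta\cdot x}dm\le\kappa|\theta|^2\int_Uu^2e^{2\theta\cdot x}dm .$$

(b) Take $\varphi=0$. By density, the identity for $W$ can be tested against $u(t,\cdot)\in H_0^1(U)$. With the first inequality in (9), this gives
$$\begin{aligned}\frac d{dt}\int_Uu^2dm&=\int_U\big(-A_\nu\nabla u\cdot\nabla u-g\cdot S^\varepsilon\nabla u+ru\big)\,dm\\&\le\frac M4\|g\|_m^2+\frac14\|r\|_m^2+\int_Uu^2dm .\end{aligned}$$

In both cases Gronwall's lemma concludes the proof. ∎

**Corollary 4.** *Under $\mathbb P^\varepsilon_\omega$ the process $X$ is stationary. The families $(\mathbb P^\varepsilon_\omega)_{\varepsilon,\omega}$ and $(\bar{\mathbb P}^\varepsilon)_\varepsilon$ are tight.*

*Proof.* Lemma 3(a) with $\theta=0$ gives $\|P_t\varphi\|_m\le\|\varphi\|_m$. This extends to bounded smooth $\varphi$ by dominated convergence. The polynomial
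$$c\mapsto\|1+c\varphi\|_m^2-\|1+cP_t\varphi\|_m^2$$
is thus nonnegative and vanishes at $0$. Its derivative at $0$ must vanish, so $\int P_t\varphi\,dm=\int\varphi\,dm$. This proves stationarity.

Next let $0\le\varphi\uparrow e^{-\theta\cdot x}$ in Lemma 3(a). Since $m$ is a probability measure,
$$\mathbb E^\varepsilon_\omega\,e^{\theta\cdot(X_0-X_t)}\le\|e^{\theta\cdot x}P_t(e^{-\theta\cdot x})\|_m\le e^{\kappa|\theta|^2t/2}.$$
Take $\theta=\pm t^{-1/2}e_i$, and use $z^4\le24\cosh z$ and stationarity. We obtain
$$\mathbb E^\varepsilon_\omega|X_t-X_s|^4\le24\,d^2e^{\kappa/2}|t-s|^2$$
for all $\varepsilon$ and $\omega$. The same bound holds after averaging over $\omega$. As $X_0\sim m$, Kolmogorov's criterion gives tightness. ∎

## 4. A smooth perturbed test function

On functions of $(\omega,y)$, the operators $D$, $G$ and $G^*$ act on $\omega$, while $\nabla_y$ and $\operatorname{div}_m^y$ act on $y$. We first record a chain rule.

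**Lemma 5.** *Let $Z=\sum_k\rho_k(y)z_k(\omega)$ be a finite sum, with $\rho_k\in C_c^1(\mathbb R^d)$ and $z_k\in\operatorname{Dom}G^*$. For almost every $\omega$ and all $\varepsilon>0$,*
$$\operatorname{div}_m\big[(SZ)^\varepsilon\big]=\big[\operatorname{div}_m^y(SZ)-\varepsilon^{-1}G^*Z\big]^\varepsilon .$$

*Proof.* Let $z\in\operatorname{Dom}G^*$. For bounded $h$ and $\varphi\in C_c^\infty$, the function $\chi=\int h(\tau_{-x}\omega)\varphi(x)\,dx$ lies in $\mathcal C$, and $D\chi=\int h(\tau_{-x}\omega)\nabla\varphi(x)\,dx$. By invariance of $\mu$, the identity $\langle z,G\chi\rangle=\mathbb M[\chi\,G^*z]$ becomes
$$\mathbb M\Big[h(\omega)\int\big((Sz)(\tau_x\omega)\cdot\nabla\varphi(x)-(G^*z)(\tau_x\omega)\,\varphi(x)\big)\,dx\Big]=0 .$$
Since $h$ is arbitrary, the inner integral vanishes almost surely. Using a countable dense set of $\varphi$, we get, almost surely,
$$\operatorname{div}_x[(Sz)(\tau_x\omega)]=-(G^*z)(\tau_x\omega)$$
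in the sense of distributions. Now rescale $x$ and apply the product rule. ∎

Call a measurable function $g(\omega,y)$ *admissible* if it is continuous in $y$, vanishes for $y$ outside a fixed compact set, and satisfies $\sup_y|g(\cdot,y)|\in L^2(\mu)$.

**Proposition 6.** *Let $f\in C_c^\infty(\mathbb R^d)$ and $\eta>0$. There exist a finite sum $\phi=\sum_k\rho_k(y)\chi_k(\omega)$, with $\rho_k\in C_c^\infty$ and $\chi_k\in\mathcal C$, and admissible $g_0,g_1,r_0,r_1$, such that*
$$\|g_0\|_{\mu\otimes m}+\|r_0\|_{\mu\otimes m}\le\eta$$
*and, for almost every $\omega$ and all $\varepsilon>0$,*
$$2\big[L^\varepsilon(f+\varepsilon\phi^\varepsilon)-\bar Lf\big]=\operatorname{div}_m\big[S^\varepsilon(g_0+\varepsilon g_1)^\varepsilon\big]+(r_0+\varepsilon r_1)^\varepsilon.\tag{10}$$

*Proof.* Take $p=\nabla f(y)$ in (7). This gives maps $\xi\in C_c^1(\mathbb R^d;\mathbb D)$ and $j\in C_c^1(\mathbb R^d;\ker G^*)$ with
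$$j=K(S\nabla f+\xi),\qquad \operatorname{div}_m\mathbb M[Sj]=2\bar Lf.$$
Fix $\delta>0$. We make three approximations. In the first and third we use a standard density fact: if $E_0$ is a dense subspace of a Hilbert space $E$, then finite sums $\sum\rho_kv_k$, with $\rho_k\in C_c^\infty$ and $v_k\in E_0$, are dense in $L^2(m;E)$.

*The corrector.* Since $G\mathcal C$ is dense in $\mathbb D$, there is a $\phi$ of the stated form with $\|G\phi-\xi\|_{\mu\otimes m}\le\delta$.

*The flux.* The values of $j$ and of its first derivatives form a compact subset of $\ker G^*$. Let $J(y)$ be the orthogonal projection of $j(y)$ onto the span of a finite $\delta$-net of this set. Then $J$ is a finite sum as in Lemma 5, and $G^*J=0$. Moreover $J$ vanishes outside $\operatorname{supp}f$, and $J-j$ and its first derivatives have $\mathcal H$-norm at most $\delta$ at every $y$. Consequently the function $\psi=\operatorname{div}^y_m(SJ)$ satisfies
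$$|\mathbb M\psi-2\bar Lf|=\big|\operatorname{div}_m\mathbb M[S(J-j)]\big|\le C_f\,\delta,$$
with $C_f$ independent of $\delta$.

*The fluctuation of $\psi$.* By (5), there is a finite sum $Z$ as in Lemma 5 with $\|\psi-\mathbb M\psi-G^*Z\|_{\mu\otimes m}\le\delta$.

The ordinary chain rule and Lemma 5 now give, respectively,
$$\begin{aligned}2L^\varepsilon(f+\varepsilon\phi^\varepsilon)&=\operatorname{div}_m\big[\big(SKS(\nabla f+D\phi+\varepsilon\nabla_y\phi)\big)^\varepsilon\big],\\ \big(\psi-G^*Z+\varepsilon\operatorname{div}^y_m(SZ)\big)^\varepsilon&=\operatorname{div}_m\big[\big(S(J+\varepsilon Z)\big)^\varepsilon\big].\end{aligned}$$
Subtracting, we obtain (10) with the admissible functions
$$\begin{aligned}g_0&=KS(\nabla f+D\phi)-J,&\qquad g_1&=KS\nabla_y\phi-Z,\\ r_0&=\psi-G^*Z-2\bar Lf,&\qquad r_1&=\operatorname{div}_m^y(SZ).\end{aligned}$$
Since $g_0=K(G\phi-\xi)+(j-J)$, we have $\|g_0\|_{\mu\otimes m}\le(2M+1)\delta$. Also $\|r_0\|_{\mu\otimes m}\le(1+C_f)\delta$. It remains to take $\delta$ small. ∎

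## 5. Convergence

For $f\in C_c^\infty(\mathbb R^d)$ put
$$Y^f_t=f(X_t)-\int_0^t\bar Lf(X_s)\,ds.$$
By Corollary 4 and (F1), it suffices to show that each $Y^f$ is a martingale under every weak limit point of the laws considered.

Fix $f$ and $\eta$, and apply Proposition 6. The function $F=f+\varepsilon\phi^\varepsilon$ belongs to $C_c^\infty$, and $W=L^\varepsilon F-\bar Lf$ is Lipschitz with compact support. Itô's formula gives $P_tF-F=\int_0^tP_sL^\varepsilon F\,ds$, that is,
$$P_tf-f-\int_0^tP_s\bar Lf\,ds=\varepsilon(\phi^\varepsilon-P_t\phi^\varepsilon)+\int_0^tP_sW\,ds.\tag{11}$$

Let $0\le t_0<t_1\le T$, and let $\Phi$ be a continuous function of the path up to time $t_0$, with $|\Phi|\le1$. By the Markov property, the conditional expectation of $Y^f_{t_1}-Y^f_{t_0}$ given the path up to $t_0$ is the function (11), with $t=t_1-t_0$, evaluated at $X_{t_0}$. The law of $X_{t_0}$ is $m$. So Lemma 3(b) and (10) give
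$$\big|\mathbb E^\varepsilon_\omega[\Phi\,(Y^f_{t_1}-Y^f_{t_0})]\big|\le2\varepsilon\|\phi\|_\infty+\sqrt{Me^T}\,\Big(\|(g_0+\varepsilon g_1)^\varepsilon\|_m+\|(r_0+\varepsilon r_1)^\varepsilon\|_m\Big).\tag{12}$$
This holds outside a $\mu$-null set that depends only on $f$ and $\eta$.

**Proof of Theorem 1, part 2.** By Fubini's theorem and invariance of $\mu$, we have $\mathbb M\|g^\varepsilon\|_m^2=\|g\|_{\mu\otimes m}^2$ for every admissible $g$. Averaging (12) over $\omega$ therefore gives
$$\limsup_{\varepsilon\to0}\big|\bar{\mathbb E}^\varepsilon[\Phi\,(Y^f_{t_1}-Y^f_{t_0})]\big|\le\sqrt{Me^T}\,\eta .$$
Here $\eta$ is arbitrary, and $\Phi\,(Y^f_{t_1}-Y^f_{t_0})$ is bounded and continuous on path space. Its expectation thus vanishes under every limit point of $\bar{\mathbb P}^\varepsilon$. Every limit point solves the martingale problem for $\bar L$ with initial law $m$, and hence equals $\mathbb P$. ∎

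**Proof of Theorem 1, part 3.** We claim that every admissible $g$ satisfies
$$\limsup_{\varepsilon\to0}\|g^\varepsilon\|_m\le\|g\|_{\mu\otimes m}\qquad\text{almost surely}.\tag{13}$$
Put $\Psi=|g|^2e^{-2V}$, and cover its support in $y$ by finitely many dyadic cubes $C$ of side $2^{-n}$. By (F3), almost surely,
$$\limsup_{\varepsilon\to0}\int\Psi^\varepsilon\,dx\le\sum_C|C|\;\mathbb M\sup_{y\in C}\Psi(\cdot,y).$$
As $n\to\infty$, the right side tends to $\|g\|^2_{\mu\otimes m}$ by dominated convergence. This proves (13).

Choose a countable set $\mathcal D\subset C_c^\infty$ such that every element of $C_c^\infty$ is a $C^2$-limit of elements of $\mathcal D$ supported in a common compact set. Apply (12) and (13) for all $f\in\mathcal D$ and all $\eta=1/n$. Outside a single null set, the left side of (12) then tends to $0$ for all $f\in\mathcal D$ and all $\Phi,t_0,t_1$. For such $\omega$, every limit point of $\mathbb P^\varepsilon_\omega$ makes $Y^f$ a martingale for $f\in\mathcal D$, and hence for all $f\in C_c^\infty$. It therefore equals $\mathbb P$. ∎
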